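\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\Op}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Tt}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\operatorname{Im}}

\title{Convergence and factorization of the\\ operator product expansion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holland and Hollands showed that in massive Euclidean $\varphi^4$-theory, at each loop order, the operator product expansion (OPE) of three composite fields converges at all distances, and that its coefficients factorize. We give a short, self-contained proof of both theorems. It rests on one estimate for the renormalization group flow equation, in a supremum norm over complex momenta. The remainder of the OPE is bounded by switching off the operator product at a suitable scale and applying this estimate. No bounds on oversubtracted operator products are needed. The proof works for any number of fields, and it improves the decay of the remainder from $1/\sqrt{\Delta!}$ to $1/\Delta!$, where $\Delta$ is the order of the expansion.
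\end{abstract}

\section{Introduction}

The operator product expansion \cite{Wilson,Zimmermann} replaces a product of composite fields by a series of fields at one point,
\begin{equation}\label{ope}
\Op_{A_1}(x_1)\cdots\Op_{A_N}(x_N)\sim\sum_C\Cc^C_{A_1\dots A_N}(x_1,\dots,x_N)\,\Op_C(x_N).
\end{equation}
Both sides are to be inserted into a correlation function with spectator fields. We consider perturbative $g\varphi^4$-theory on $\mathbb R^4$ with mass $m>0$. Its composite fields and their dimensions are
\[
\Op_A=\partial^{w_1}\varphi\cdots\partial^{w_n}\varphi,\qquad [A]=n+\sum_i|w_i| .
\]

Hollands and Kopper \cite{HK} discovered that \eqref{ope} converges in this model for $N=2$, at every loop order and every distance. Holland and Hollands \cite{HH} proved convergence for $N=3$, together with a factorization identity for the coefficients. Their method is developed further in \cite{Thesis,HHrec}, and the massless theory is treated in \cite{HHK}. These convergence proofs express the remainder through oversubtracted operator products, and bound all momentum derivatives of those products by induction. In \cite{HH} this takes separate inductions for two and three insertions, on top of the bounds of \cite{HK} for none and one, and a decomposition according to nested subdivergences. Our purpose is to show that one short induction is enough.

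The \emph{first result} is the convergence theorem. For distinct points $x_i$ put
\[
D'=\sum_{i=1}^N[A_i],\qquad r_+=\max_{i<j}|x_i-x_j|,\qquad r_-=\min_{i<j}|x_i-x_j| .
\]

\begin{thm}\label{thmconv}
Let $N\ge2$, and let $D=D'+\Delta$ with an integer $\Delta\ge0$. Let $f_1,\dots,f_n$ be test functions whose Fourier transforms are supported in $|q|\le mQ$, where $Q\ge1$, and put $\Phi=\varphi(f_1)\cdots\varphi(f_n)$. Then at $l$ loops
\begin{equation}\label{main}
\begin{split}
&\Big|\big\langle\Op_{A_1}(x_1)\cdots\Op_{A_N}(x_N)\,\Phi\big\rangle-\sum_{[C]\le D}\Cc^C_{A_1\dots A_N}(x_1,\dots,x_N)\big\langle\Op_C(x_N)\,\Phi\big\rangle\Big|\\
&\qquad\le K^{D+1}\,m^{n+D'}\,Q^{n(D+6)}\prod_j\sup|\hat f_j|\ \Big(\frac{r_+}{r_-}\Big)^{D'+1}\frac{(m\,r_+)^\Delta}{\Delta!},
\end{split}
\end{equation}
where $K$ depends only on $N,n,l$ and $g$.
\end{thm}

This contains thm.~1 of \cite{HH}. There $N=3$, each $\hat f_j$ is supported in a unit ball around a momentum $p_j$, and the bound is
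\begin{equation}\label{old}
m^{n-1}\prod_i[A_i]!\,\prod_j\sup|\hat f_j|\ \sigma^{(4D'+2\Delta)(n+l+9/2)+3n}\sum_{\lambda=0}^{2l+n/2+1}\frac{\log^\lambda\sigma}{2^\lambda\lambda!}\ \frac{(\tilde K m\,r_+)^{D+1}}{\sqrt{\Delta!}\ r_-^{D'+1}},
\end{equation}
with $\sigma=\max(1,|\vec p|/m)$ and $|\vec p|$ as in \eqref{pnorm} below. If $D'=0$, all fields are the identity and the remainder vanishes. Otherwise take $Q=(1+1/m)\sigma$ and note that $n(D+6)\le(4D'+2\Delta)n+3n$. Then \eqref{main} implies \eqref{old} with $\tilde K=K(1+1/m)^{6n}$. The fixed parameter $m$ enters $\tilde K$ only because the balls have radius $1$ rather than $m$.

The \emph{second result} is the factorization identity, one of the consistency conditions proposed in \cite{Hollands} as axioms for quantum field theory.

\begin{thm}\label{thmfact}
Let $2\le M<N$. There is a constant $K$, depending only on $N,l,[B]$ and $g$, such that up to $l$ loops
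\[
\Cc^B_{A_1\dots A_N}(x_1,\dots,x_N)=\lim_{D\to\infty}\sum_{[C]\le D}\Cc^C_{A_1\dots A_M}(x_1,\dots,x_M)\,\Cc^B_{CA_{M+1}\dots A_N}(x_M,\dots,x_N)
\]
for all distinct points with
\[
\max_{i<j\le M}|x_i-x_j|<\frac1K\min_{M\le i<j\le N}|x_i-x_j| .
\]
\end{thm}

The case $N=3$, $M=2$ is thm.~2 of \cite{HH}. Holland and Hollands later obtained factorization on a larger domain, with $K=1$ for three points, from a recursion formula in the coupling and an induction over weighted trees \cite{HHass}. We do not recover that domain.

The argument is as follows. The operator product $G$ and the truncated expansion $Y$ solve the same linear flow equation, and their Taylor coefficients up to dimension $D$ agree at the infrared end of the flow. At the ultraviolet end, $Y$ has no terms of higher dimension. Let $\chi$ be a function of the scale which drops from $1$ to $0$ at momenta of order $D/r_+$. Then $\chi G-Y$ has homogeneous boundary conditions at both ends, and it equals the remainder at the infrared end. It is driven only by the source $\dot\chi G$. Power counting therefore bounds the remainder by the size of $G$ at a single scale, times $(m r_+/D)^D$. This is the origin of the factorial. To make it a proof, we need power counting with losses that are only exponential in $D$. Cauchy's estimates provide this.

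Several ingredients are borrowed. The flow equation method is due to Polchinski \cite{Polchinski}. Its mixed boundary conditions and inductive scheme come from \cite{KKS}, and its use for composite fields from \cite{KK1,KK2}. The functional $F$ in prop.~\ref{propprod} is taken from \cite{HH}, and our contour shift replaces the partial integrations of \cite{KK2,HH}. Fixing OPE coefficients by matching Taylor coefficients is a standard idea, see e.g.\ \cite{GLT}. So is the picture that an operator product looks local at coarse scales \cite{Hughes,PS}. Formula \eqref{LP} is the Lyapunov--Perron formula from the theory of differential equations. What we add is the use of $\chi G-Y$, and norms adapted to the order $D$. No estimate from the earlier papers is used.

Section~\ref{secframe} sets up the flow equations, and section~\ref{secbounds} contains the basic bounds. The theorems are proved in sections~\ref{secconv} and~\ref{secfact}. The appendix checks that our OPE coefficients are those of \cite{HH}.

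\paragraph*{Notations and conventions:} We write $\int_p=\int\dd^4p/(2\pi)^4$ and $\varphi(x)=\int_p\e^{ipx}\hat\varphi(p)$. For $q\in\mathbb C^4$, $|q|$ is the hermitian norm and $q^2=\sum_\alpha q_\alpha^2$. For $\vec p=(p_1,\dots,p_n)$ we set
\begin{equation}\label{pnorm}
|\vec p|=\max_{J\subseteq\{1,\dots,n\}}\Big|\sum_{i\in J}p_i\Big| .
\end{equation}
Functionals are formal series with symmetric kernels,
\[
X(\varphi)=\sum_{n,l\ge0}\hbar^l\int_{p_1,\dots,p_n}X_{n,l}(\vec p)\,\hat\varphi(p_1)\cdots\hat\varphi(p_n).
\]
The \emph{order} of $X_{n,l}$ is $n+4l$. The translation $\tau_x$ multiplies each kernel by $\e^{ix\sum p_i}$.

A Taylor term of degree $j$ of $X_{n,l}$ at $\vec p=0$ has \emph{dimension} $n+j$. The projection $\Pp_d$ keeps the Taylor terms of dimension at most $d$; in particular $\Pp_{-1}=0$. We identify $\Op_A$ with the functional $\Op_A(0)$, and do not distinguish monomials that differ by the order of their factors. The $\Op_A$ with $[A]\le d$, including the identity, then form a basis of the range of $\Pp_d$ over $\mathbb C[[\hbar]]$. We write $\Dd^AX$ for the coefficient of $\Op_A$ in the Taylor series of $X$.

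\section{The flow equation framework}\label{secframe}

The regularization and the renormalization conditions are those of \cite{HH}.

\subsection{Connected amputated Green functions}

Fix an ultraviolet cutoff $\La_0<\infty$, which we suppress in the notation. The propagator is
\[
C^\La(q)=\frac{\e^{-(q^2+m^2)/\La_0^2}-\e^{-(q^2+m^2)/\La^2}}{q^2+m^2}\qquad(0\le\La\le\La_0).
\]
We put $C^\La=0$ for $\La>\La_0$. Functionals $X^\La$ then become constant for large $\La$, and we call this constant $X^\infty$ the \emph{bare value}.

Let $L^\infty$ be the interaction $\frac g{4!}\int\varphi^4$ plus its counterterms, which are $O(\hbar)$. Let $\mathbb E^\La$ be convolution with the Gaussian measure of covariance $\hbar C^\La$. The connected amputated functions are generated by $L^\La=-\hbar\log\mathbb E^\La\e^{-L^\infty/\hbar}$, with the field independent term dropped. We remove the factor $(2\pi)^4\delta(\sum p_i)$ from the kernels of $L$ and regard them as functions on $\sum p_i=0$. They vanish unless $n\ge2$ is even and $(n,l)\ne(2,0)$. So they all have order at least $4$.

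With a dot for $\partial_\La$, define
\[
\Aa X=\frac\hbar2\Big\langle\frac\delta{\delta\varphi},\dot C\star\frac\delta{\delta\varphi}\Big\rangle X,\qquad
\Bb(X,Y)=\Big\langle\frac{\delta X}{\delta\varphi},\dot C\star\frac{\delta Y}{\delta\varphi}\Big\rangle .
\]
The flow equation and the BPHZ conditions read
\begin{equation}\label{FEL}
\dot L=\Aa L-\tfrac12\Bb(L,L),\qquad\Pp_4L^0=\frac g{4!}\int\varphi^4,\qquad(1-\Pp_4)L^\infty=0 .
\end{equation}
In terms of kernels,
\begin{align}
(\Aa X)_{n,l}&=\binom{n+2}2\int_k\dot C(k)\,X_{n+2,l-1}(k,-k,\vec p),\label{kerA}\\
\Bb(X,L)_{n,l}&=\sum n_1n_2\ \mathbb S\Big[X_{n_1,l_1}(q,\vec p\,')\,\dot C(q)\,L_{n_2,l_2}(-q,\vec p\,'')\Big],\label{kerL}\\
\Bb(X,Y)_{n,l}&=\sum n_1n_2\ \mathbb S\int_kX_{n_1,l_1}(k,\vec p\,')\,\dot C(k)\,Y_{n_2,l_2}(-k,\vec p\,'').\label{kerB}
\end{align}
The sums run over $n_1+n_2=n+2$ and $l_1+l_2=l$. Here $\vec p=(\vec p\,',\vec p\,'')$, $q=\sum p_i''$, and $\mathbb S$ averages over permutations of $\vec p$. Formulas \eqref{kerA} and \eqref{kerL} also hold for $X=L$.

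\subsection{Insertions of composite fields}

Inserting a functional $X^\infty$ into the path integral gives
\[
X^\La=\frac{\mathbb E^\La\big(X^\infty\e^{-L^\infty/\hbar}\big)}{\mathbb E^\La\e^{-L^\infty/\hbar}} .
\]
This obeys the linear equation
\begin{equation}\label{FE}
\dot X=\Hh X:=\Aa X-\Bb(X,L).
\end{equation}
By a \emph{solution} we always mean a solution of \eqref{FE}. Translates of solutions are solutions.

In \eqref{kerL} the orders of the two kernels add up to $n+4l+2$. Thus the kernels of order $\omega$ of $\Hh X$ involve only kernels of $X$ of order at most $\omega-2$. The same is true for the right side of \eqref{FEL}. Now every family $X^\La$ satisfies
\begin{equation}\label{LP}
X^\La=\Pp_dX^0+(1-\Pp_d)X^\infty+\int_0^\La\Pp_d\dot X\,\dd\La'-\int_\La^\infty(1-\Pp_d)\dot X\,\dd\La' .
\end{equation}
By recursion in the order, the data $\Pp_dX^0$ and $(1-\Pp_d)X^\infty$ therefore determine exactly one solution.

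The renormalized field $L(\Op_A)$ is the solution with
\begin{equation}\label{BC1}
\Pp_{[A]}L^0(\Op_A)=\Op_A,\qquad(1-\Pp_{[A]})L^\infty(\Op_A)=0 .
\end{equation}
The operator product $G=G(\otimes_i\Op_{A_i}(x_i))$ is the solution with bare value
\[
G^\infty=\prod_i\tau_{x_i}L^\infty(\Op_{A_i}).
\]
This is the amputated Green function of \cite{HH}, since the connected functionals with two or more insertions have bare value zero.\footnote{The formula in \cite{HH} has an overall sign $(-1)^{N+1}$. It equals $1$ for $N=3$, and it occurs twice on the right side of the three-point factorization identity.}

For finite $\La_0$, all kernels are finite sums of Feynman integrals with Gaussian damping. They are smooth in the $x_i$. If the external momenta are routed along a spanning forest, each line carries a real loop momentum plus a partial sum of the $p_i$. Hence the kernels are entire in $\vec p$ for $\La>0$. On $|\im\vec p|<m$ they remain holomorphic, and continuous in $\La$, down to $\La=0$.

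\subsection{OPE coefficients}

By translation invariance we may put $x_N=0$. By \eqref{BC1}, $L^0(\Op_C)$ equals $\Op_C$ plus Taylor terms of higher dimension. So the following conditions form a triangular system with a unique solution.

\begin{defn}\label{defope}
The OPE coefficients $\Cc^C=\Cc^C_{A_1\dots A_N}(x_1,\dots,x_N)$ are fixed by requiring, for all $D$, that
\begin{equation}\label{match}
R_D:=G-\sum_{[C]\le D}\Cc^C\,L(\Op_C)\qquad\text{satisfies}\qquad\Pp_DR_D^0=0 .
\end{equation}
Equivalently, $\Cc^C=\Dd^CR^0_{[C]-1}$.
\end{defn}

\begin{lemma}\label{lemsame}
These are the coefficients of defn.~1 in \cite{HH}.
\end{lemma}

The proof involves no estimates and is given in appendix~\ref{app}.

\section{Bounds on Green's functions with insertions}\label{secbounds}

\subsection{Norms}

Fix an integer $h\ge5$, which will be slightly larger than $D$, and a number $0<\mu_0\le m/3$. We parametrize the flow by
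\[
\mu=\mu_0+\sqrt h\,\La .
\]
The idea is that a polynomial of degree $h$ times $\e^{-k^2/\La^2}$ lives at momenta of size $\sqrt h\La$. From now on a dot means $\mu\partial_\mu$. This does not change the form of the flow equations, and in \eqref{LP} the measure becomes $\dd\mu'/\mu'$.

For an integer $\omega$ and for $\mu>0$, $\rho\ge0$, define
\[
\|X\|_{\mu,\rho}=\max_{n+4l\le\omega}\ \sup_{|\im\vec p|\le\rho}\frac{\mu^n|X_{n,l}(\vec p)|}{W_\mu(\vec p)},\qquad
W_\mu(\vec p)=\prod_{i=1}^n\Big(1+\frac{|p_i|}\mu\Big)^h ,
\]
and $\|X\|_\mu=\|X\|_{\mu,\mu}$. For $L$ the supremum is restricted to $\sum p_i=0$.

\emph{The letter $K$ denotes constants that depend only on $\omega$, $N$ and $g$.} They may change from line to line. They never depend on $h$, $\mu_0$, $m$, $\La_0$, $\mu$, $\rho$, the fields or the points. For functions of the scale we write $u(\mu)\lesssim v(\mu)$ if for every $\omega$ there is such a $K$ with
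\[
u(\mu)\le K^h\,\ell(\mu)^K\,v(\mu),\qquad\ell(\mu)=1+\log(\mu/\mu_0).
\]
At $\La=0$ we have $\ell=1$, so the logarithms disappear.

The first lemma is power counting. It concerns a fixed functional, and does not involve the flow or $\mu_0$.

\begin{lemma}\label{lemtaylor}
For $-1\le d<h$,
\begin{align}
\|\Pp_dX\|_\mu&\le K^h(\mu/\mu')^d\,\|X\|_{\mu'}&&\text{if }\mu'\le\mu,\label{rel}\\
\|(1-\Pp_d)X\|_\mu&\le K^h(\mu/\mu')^{d+1}\|X\|_{\mu'}&&\text{if }\mu'\ge\mu.\label{irrel}
\end{align}
Moreover $\|X\|_{\mu,\rho}\le\|X\|_{\mu',\rho}$ if $\mu'\ge\mu$.
\end{lemma}

\begin{proof}
For $\mu'\ge\mu$ we have $W_{\mu'}\le W_\mu$. So the norm of a kernel with $n$ legs gains a factor $(\mu/\mu')^n$ in passing from $\mu'$ to $\mu$. This proves the last claim. It also settles the kernels with $n>d$, on which $\Pp_d$ vanishes.

Let $f$ be a kernel with $n\le d$ legs and $\|f\|_{\mu'}=1$, and put $j=d-n$. On the complex ball $|\vec p|\le\mu'$ we have $|f|\le2^{nh}\mu'^{-n}$. Cauchy's estimate for $z\mapsto f(z\vec p)$ bounds the homogeneous Taylor term of degree $i$ by
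\begin{equation}\label{cauchy}
|f_i(\vec p)|\le2^{nh}\mu'^{-n}\big(|\vec p|/\mu'\big)^i\qquad\text{for all complex }\vec p .
\end{equation}
Also $(|\vec p|/\mu)^i\le W_\mu(\vec p)$ for $i\le h$. Summing \eqref{cauchy} over $i\le j$ gives \eqref{rel}.

Now let $\mu'\ge\mu$. If $|\vec p|\le\mu'/2$, summing \eqref{cauchy} over $i>j$ gives
\[
|(1-\Pp_d)f|\le2^{nh+1}\mu'^{-n}(\mu/\mu')^{j+1}W_\mu .
\]
If $|\vec p|>\mu'/2$, then some $|p_i|$ exceeds $\mu'/(2n)$, so $W_{\mu'}\le\big((2n+1)\mu/\mu'\big)^hW_\mu$. By \eqref{rel} with equal scales, $|(1-\Pp_d)f|\le K^h\mu'^{-n}W_{\mu'}$. Since $h\ge j+1$, both cases give \eqref{irrel}.
\end{proof}

The second lemma bounds the terms of the flow equation.

\begin{lemma}\label{lemterms}
For $0\le\rho\le\mu$, with $\dot C$ taken at the scale $\mu$,
\begin{gather}
\|XY\|_{\mu,\rho}\le K\|X\|_{\mu,\rho}\|Y\|_{\mu,\rho},\qquad\|\tau_xX\|_{\mu,\rho}\le\e^{\rho|x|}\|X\|_{\mu,\rho},\label{alg}\\
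\|\Aa X\|_{\mu,\rho}\le K^h\|X\|_{\mu,\rho},\qquad\|\Bb(X,L)\|_{\mu,\rho}\le K^h\mu^{-4}\|L\|_\mu\|X\|_{\mu,\rho},\label{terms}\\
\|\hbar\,\Bb(\tau_xX,\tau_yY)\|_{\mu,\rho}\le K^h\,\e^{\rho(|x|+|y|)-(\mu-\rho)|x-y|}\,\|X\|_\mu\|Y\|_\mu .\label{decay}
\end{gather}
On the right of \eqref{terms}, $X$ is needed only up to order $\omega-2$, and $L$ up to order $\omega+1$. These two bounds also hold for $X=L$, with both factors up to order $\omega-2$.
\end{lemma}

\begin{proof}
The bounds \eqref{alg} are immediate, since the weight is a product over the legs. For the others we claim that
\begin{equation}\label{prop}
|\dot C(q)|\le K^h\mu^{-2}\big(1+|q|/\mu\big)^{-3h}\qquad\text{if }|\im q|\le\mu .
\end{equation}
Put $t=\mu-\mu_0$. For $0<\La<\La_0$ we have $\dot C(q)=-2h\mu t^{-3}\e^{-h(q^2+m^2)/t^2}$, and for $\La>\La_0$ it vanishes. Since $3\mu^2\le6\mu_0^2+6t^2\le m^2+6t^2$,
\[
\operatorname{Re}(q^2+m^2)\ge|q|^2-2\mu^2+m^2\ge\tfrac12(\mu+|q|)^2-6t^2 .
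\]
Now \eqref{prop} follows from $\e^{-u^2/2}\le2u^{-3}$ with $u=(\mu+|q|)/t$, and from $t\le\mu$.

In \eqref{kerA}--\eqref{kerB}, the two legs joined by $\dot C$ contribute a weight $(1+|q|/\mu)^{2h}$, or the same with $k$. This is absorbed by \eqref{prop}. The other legs contribute $W_\mu(\vec p)$. What is left is a factor $\mu^{-2}$ from the two extra legs, times $K^h\mu^{-2}(1+|q|/\mu)^{-h}$. Without a loop integral this gives $K^h\mu^{-4}$. With one it gives $K^h$, because $h\ge5$.

In \eqref{kerA} and \eqref{kerL}, every partial sum of the arguments of a kernel is, up to a sign and a real vector, a partial sum of the $p_i$. So the arguments stay in the tube of width $\rho$. This proves \eqref{terms}.

In \eqref{decay}, the translations produce $\e^{ik(x-y)}$ and a factor of modulus at most $\e^{\rho(|x|+|y|)}$. For $x\neq y$, shift the contour to $\im k=(\mu-\rho)(x-y)/|x-y|$. The Gaussian decay of $\dot C$ permits this. The arguments of $X$ and $Y$ stay in the tube of width $\mu$, and $|\e^{ik(x-y)}|=\e^{-(\mu-\rho)|x-y|}$.
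\end{proof}

\subsection{The basic estimate}

\begin{prop}\label{propbasic}
We have $\|L^\La\|_\mu\lesssim\mu^4$. Further, let $-1\le d<h$ and $b>0$, and suppose that
\[
\dot X=\Hh X+S,\quad(1-\Pp_d)X^\infty=0,\quad\|\Pp_dX^0\|_{\mu_0}\le K^hb\,\mu_0^d,\quad\|S^\La\|_\mu\lesssim b\,\mu^d .
\]
Then $\|X^\La\|_\mu\lesssim b\,\mu^d$. For $d=-1$, the same implication holds for the norms $\|\cdot\|_{\mu,\rho}$ on the range $\mu\ge\rho$, for any fixed $\rho\ge0$.
\end{prop}

\begin{proof}
If $(1-\Pp_d)X^\infty=0$, then \eqref{LP} and lemma~\ref{lemtaylor} give
\begin{equation}\label{key}
\frac{\|X^\La\|_\mu}{\mu^d}\le K^h\bigg[\frac{\|\Pp_dX^0\|_{\mu_0}}{\mu_0^d}+\int_{\mu_0}^\infty\min\Big(1,\frac\mu{\mu'}\Big)\frac{\|\dot X^{\La'}\|_{\mu'}}{\mu'^d}\,\frac{\dd\mu'}{\mu'}\bigg].
\end{equation}
Since $\ell(u\mu)\le\ell(\mu)(1+\log u)$ for $u\ge1$,
\[
\int_{\mu_0}^\infty\min(1,\mu/\mu')\,\ell(\mu')^K\,\frac{\dd\mu'}{\mu'}\lesssim1 .
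\]
So at any given order, a bound $\|\dot X\|_\mu\lesssim b\mu^d$ and the condition at $\La=0$ imply $\|X\|_\mu\lesssim b\mu^d$.

We now use induction in $\omega$, starting from $\omega<0$, where there are no kernels. Take first $X=L$, $d=4$ and $b=1$. By \eqref{FEL} and \eqref{terms}, the bound for $L$ up to order $\omega-2$ gives $\|\dot L\|_\mu\lesssim\mu^4$ up to order $\omega$. Hence it gives the bound for $L$ up to order $\omega$.

With $L$ bounded at all orders, \eqref{terms} says that $\|\Hh X\|_{\mu,\rho}\lesssim\|X\|_{\mu,\rho}$, with only orders up to $\omega-2$ on the right. The same induction then proves the claim for $X$.

For $d=-1$, only the integral over $\mu'\ge\mu$ occurs in \eqref{LP}. By the last claim of lemma~\ref{lemtaylor}, we can then keep the width $\rho$ fixed throughout.
\end{proof}

\begin{corollary}\label{corone}
For $[A]<h$ we have $\|L^\La(\Op_A)\|_\mu\lesssim\mu^{[A]}$.
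\end{corollary}

\begin{proof}
Take $d=[A]$, $b=1$ and $S=0$, and note that $\|\Op_A\|_{\mu_0}\le\mu_0^{[A]}$.
\end{proof}

\subsection{Amputated Green functions with $N$ insertions}

\begin{prop}\label{propprod}
Let $x_1,\dots,x_N$ be distinct, with $x_N=0$. Let $X_1,\dots,X_N$ be solutions with
\[
\prod_i\|X_i^\La\|_\mu\lesssim b\,\mu^s\,\e^{\mu r_-/2}
\]
for some integer $0\le s<h$. Let $Z$ be the solution with bare value $\prod_i\tau_{x_i}X_i^\infty$. Then for $0\le\rho\le\mu$,
\[
\|Z^\La\|_{\mu,\rho}\lesssim\e^{N\rho r_+}\Big[\prod_i\|X_i^\La\|_\mu+\frac b\mu\Big(\frac h{r_-}\Big)^{s+1}\Big].
\]
\end{prop}

\begin{proof}
Write $Z=\Pi+F$ with $\Pi^\La=\prod_i\tau_{x_i}X_i^\La$. By \eqref{alg}, $\Pi$ is bounded by the first term. The Leibniz rule gives $\Hh(XY)=(\Hh X)Y+X\Hh Y+\hbar\Bb(X,Y)$, and therefore
\[
\dot F=\Hh F+S,\qquad F^\infty=0,\qquad S=\sum_{i<j}\hbar\,\Bb(\tau_{x_i}X_i,\tau_{x_j}X_j)\prod_{k\ne i,j}\tau_{x_k}X_k .
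\]
We have $\sum_i|x_i|\le(N-1)r_+$ and $r_-\le r_+$. So \eqref{alg} and \eqref{decay} yield
\[
\|S^\La\|_{\mu,\rho}\lesssim\e^{N\rho r_+}\,b\,\mu^s\e^{-\mu r_-/2}\le\e^{N\rho r_+}\,\frac b\mu\Big(\frac h{r_-}\Big)^{s+1},
\]
where the last step maximizes $\mu^{s+1}\e^{-\mu r_-/2}$ over $\mu$. Apply prop.~\ref{propbasic} to $F$, with $d=-1$ and $\rho$ fixed.
\end{proof}

Taking $X_i=L(\Op_{A_i})$ and using corollary~\ref{corone}, we get for $D'<h$ and $0\le\rho\le\mu$
\begin{equation}\label{Gbound}
\|G^\La\|_{\mu,\rho}\lesssim\e^{N\rho r_+}\,\mu^{D'}\Big(1+\frac h{\mu r_-}\Big)^{D'+1}.
\end{equation}

\paragraph*{Removal of the cutoff:} All our bounds are uniform in $\La_0$. The existence of the limit $\La_0\to\infty$ is standard \cite{KKS,KK1,KK2}, and it also follows from the above proofs.

Compare two cutoffs $\La_0<\tilde\La_0$, and put $\eta=\big(\mu/(\sqrt h\La_0)\big)^{1/2}$. The difference of the two functions $\dot C$ vanishes where $\eta<1$, so it obeys \eqref{prop} with an extra factor $\eta$. Consider in turn the differences of the two versions of $L$, $L(\Op_A)$ and $F$. They have homogeneous boundary conditions. Each term in their flow equations contains one difference: of $\dot C$, of a functional already treated, or of a kernel of lower order. The integral in \eqref{key} reproduces the factor $\eta$, because
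\[
\int_{\mu_0}^\infty\min(1,\mu/\mu')\,(\mu'/\mu)^{1/2}\,\ell(\mu')^K\,\frac{\dd\mu'}{\mu'}\lesssim1 .
\]
So the same inductions bound the differences by $\eta$ times the previous bounds. At $\mu=\mu_0$ we have $\eta\to0$ as $\La_0\to\infty$. Hence $L^0$, $L^0(\Op_A)$ and $G^0$ converge in $\|\cdot\|_{\mu_0}$. By defn.~\ref{defope}, the OPE coefficients converge too.

\section{Proof of thm.~\ref{thmconv}}\label{secconv}

Let $x_N=0$ and $D=D'+\Delta<h$, and put
\begin{equation}\label{defb}
\mu_*=\frac h{r_+},\qquad b=\mu_*^{-\Delta}\Big(\frac{r_+}{r_-}\Big)^{D'+1}.
\end{equation}
For $\mu\ge\mu_*$ we have $1+h/(\mu r_-)\le2r_+/r_-$ and $\mu^{D'}\le\mu^D\mu_*^{-\Delta}$. So \eqref{Gbound} gives, for any admissible $\mu_0$,
\begin{equation}\label{Gstar}
\|G^\La\|_{\mu,\rho}\lesssim b\,\mu^D\,\e^{N\rho r_+}\qquad(\mu\ge\mu_*,\ 0\le\rho\le\mu).
\end{equation}

\begin{prop}\label{proprem}
Let $\mu_0=m/3$. Then
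\begin{equation}\label{R0}
\|R_D^0\|_{\mu_0,0}\le K^hb\,m^D .
\end{equation}
If $\mu_*\ge\mu_0$, we also have at all scales
\begin{equation}\label{Rall}
\|R_D^\La\|_\mu\lesssim b\,\mu^D\,\e^{N\mu r_+}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\sum_{[C]\le D}\Cc^CL(\Op_C)$, so that $R_D=G-Y$. This $Y$ is a solution, and by \eqref{BC1} and \eqref{match},
\[
(1-\Pp_D)Y^\infty=0,\qquad\Pp_DY^0=\Pp_DG^0 .
\]

\noindent\textbf{(a) The case $\mu_*\ge m/3$.} Let $\chi(\mu)$ equal $1$ for $\mu\le\mu_*$ and $0$ for $\mu\ge2\mu_*$, and be linear in between. Then $X=\chi G-Y$ satisfies
\[
\dot X=\Hh X+\dot\chi G,\qquad\Pp_DX^0=0,\qquad(1-\Pp_D)X^\infty=0 .
\]
The source is supported in $\mu_*\le\mu\le2\mu_*$. There $|\dot\chi|\le2$ and $\e^{N\mu r_+}\le\e^{2Nh}$. By \eqref{Gstar}, $\|\dot\chi G\|_\mu\lesssim b\mu^D$. Prop.~\ref{propbasic} with $d=D$ gives
\[
\|X^\La\|_\mu\lesssim b\,\mu^D .
\]
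Since $X^0=R_D^0$, this proves \eqref{R0}. Since $R_D=X+(1-\chi)G$, it also proves \eqref{Rall}, by \eqref{Gstar} again.

\medskip
\noindent\textbf{(b) The case $\mu_*<m/3$.} Here we bound $G^0$ and $Y^0$ separately. Neither depends on the auxiliary parameter $\mu_0$. First use \eqref{Gstar} with $\mu_0=\mu=\rho=\mu_*$. This gives $\|G^0\|_{\mu_*}\le K^hb\,\mu_*^D$, and then \eqref{rel} gives
\[
\|\Pp_DY^0\|_{m/3}=\|\Pp_DG^0\|_{m/3}\le K^hb\,(m/3)^D .
\]
Now return to $\mu_0=m/3$. Prop.~\ref{propbasic} with $S=0$ yields $\|Y^0\|_{\mu_0}\le K^hb\,m^D$. Finally, \eqref{Gstar} with $\mu=\mu_0$ and $\rho=0$ yields $\|G^0\|_{\mu_0,0}\le K^hb\,m^D$.
\end{proof}

It remains to attach the spectators. We may assume $D'\ge1$. Choose $h=D+4$, $\mu_0=m/3$ and $\omega=n+4l$. Let $J=\sum_js_jf_j$. A shift of the Gaussian integration variable shows that the difference in \eqref{main} is the coefficient of $s_1\cdots s_n$ in
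\[
R_D^0(\hbar C^0\star J)\,\exp\Big[\frac\hbar2\langle J,C^0\star J\rangle-\frac1\hbar L^0(\hbar C^0\star J)\Big].
\]
At $l$ loops this is a sum of at most $K$ products. In each product the spectators are divided into blocks. One block, possibly empty, is attached to a kernel of $R_D^0$. Each other block is attached to a kernel of $L^0$, or is a pair joined by $C^0$.

On the supports of the $\hat f_j$, the weight for $n'$ legs is at most $(4Q)^{n'h}$. Also $C^0\le m^{-2}$ and $\int_{|q|\le mQ}C^0(q)\le m^2Q^2$. We use \eqref{R0} and $\|L^0\|_{\mu_0}\le K^hm^4$. Apart from the factors $\sup|\hat f_j|$, a block of $n'$ spectators then contributes at most
\[
\begin{array}{ll}
K^h\,b\,m^{D-n'}\,Q^{n'h}\,(m^2Q^2)^{n'}&\text{for }R_D^0,\\[3pt]
K^h\,m^{4-n'}\,Q^{n'h}\,m^{-2}\,(m^2Q^2)^{n'-1}&\text{for }L^0,\\[3pt]
m^2Q^2&\text{for a pair.}
\end{array}
\]
In the second line, momentum conservation has removed one integration. Every product is therefore bounded by
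\[
K^h\,b\,m^{D+n}\,Q^{n(h+2)}\prod_j\sup|\hat f_j| .
\]
Now $h\le4(D+1)$ and $h^\Delta\ge\Delta!$, so
\[
K^hb\,m^D\le K^{4(D+1)}\,m^{D'}\Big(\frac{r_+}{r_-}\Big)^{D'+1}\frac{(m\,r_+)^\Delta}{\Delta!}.
\]
This is \eqref{main}, uniformly in $\La_0$ and hence also in the limit $\La_0\to\infty$. \qed

\section{Proof of thm.~\ref{thmfact}}\label{secfact}

\subsection{Partial OPE}

Put $x_N=0$. In this section $r_\pm$, $D'$, $b$ and $R_D$ refer to the first $M$ fields, translated so that the $M$-th sits at the origin. Let $\bar r_+$ and $\bar r_-$ be the largest and smallest distances among $x_M,\dots,x_N$. Let $E=\sum_{j>M}[A_j]$, and assume $2Mr_+\le\bar r_-$. We choose
\[
h=D+E+5,\qquad\mu_0=m/3,\qquad\omega=[B]+4l ,
\]
and take $D\ge D'$ so large that $h\ge m\bar r_-$. Then $\mu_*\ge\mu_0$. The letter $c$ denotes constants which may depend on everything except $D$ and $\La_0$.

The remainder of the partial OPE is
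\[
Z_D=G\big(\otimes_{i\le N}\Op_{A_i}(x_i)\big)-\sum_{[C]\le D}\Cc^C_{A_1\dots A_M}\,G\big(\Op_C(x_M)\otimes\Op_{A_{M+1}}(x_{M+1})\otimes\cdots\otimes\Op_{A_N}(x_N)\big).
\]
It is the solution with bare value $\tau_{x_M}R_D^\infty\prod_{j>M}\tau_{x_j}L^\infty(\Op_{A_j})$. By \eqref{Rall} and corollary~\ref{corone},
\[
\|R_D^\La\|_\mu\prod_{j>M}\|L^\La(\Op_{A_j})\|_\mu\lesssim b\,\mu^{D+E}\,\e^{M\mu r_+}\le b\,\mu^{D+E}\,\e^{\mu\bar r_-/2}.
\]
So prop.~\ref{propprod} applies to the points $x_M,\dots,x_N$, with $s=D+E$. Take $\mu=\rho=\mu_0$ there, and use $\mu_0\le h/\bar r_-$ and \eqref{defb}. The result is
\begin{equation}\label{Zbound}
\|Z_D^0\|_{\mu_0}\le c\,K^h\,b\,\Big(\frac h{\bar r_-}\Big)^{D+E+1}\le c\,h^{D'+E+1}\Big(\frac{K\,r_+}{\bar r_-}\Big)^D .
\end{equation}

\subsection{Factorization of the coefficients}

Let
\[
\epsilon_D^B=\Cc^B_{A_1\dots A_N}-\sum_{[C]\le D}\Cc^C_{A_1\dots A_M}\,\Cc^B_{CA_{M+1}\dots A_N}.
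\]
Applying \eqref{match} to each operator product in $Z_D$ gives
\begin{equation}\label{tri}
\epsilon_D^B=\Dd^BZ_D^0-\sum_{[B']<[B]}\epsilon_D^{B'}\,\Dd^BL^0(\Op_{B'}).
\end{equation}
We work up to $l$ loops. By Cauchy's estimates, $|\Dd^{B'}Z_D^0|\le c\,K^h\|Z_D^0\|_{\mu_0}$ for all $[B']\le[B]$. The finitely many numbers $\Dd^{B'}L^0(\Op_{B''})$ with $[B'],[B'']\le[B]$ are bounded by $c$, by corollary~\ref{corone} with the fixed choice $h=[B]+5$. Solving the finite triangular system \eqref{tri} and using \eqref{Zbound}, we find
\[
|\epsilon_D^B|\le c\,(D+E+5)^{D'+E+1}\Big(\frac{K\,r_+}{\bar r_-}\Big)^D .
\]
Here $K$ depends only on $N$, $[B]+4l$ and $g$, and we may take $K\ge2M$. The bound is uniform in $\La_0$, so it holds in the limit $\La_0\to\infty$. It tends to zero as $D\to\infty$ if $r_+<\bar r_-/K$. \qed

\section{Summary and outlook}

Both theorems of \cite{HH} follow from prop.~\ref{propbasic}. With $d=4$ it renormalizes the theory, and with $d=[A]$ the composite fields. With $d=-1$ it bounds operator products, and with $d=D$ the remainder of their expansion. The number of fields affects only the constants.

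Each step of the induction loses a factor $K^h$. This is harmless against $1/\Delta!$, but it is the reason for the large constant in thm.~\ref{thmfact}. To reach the domain of \cite{HHass} in this way, one would need norms in which the loss is subexponential. We have also used $m>0$ to expand at zero momentum, so the massless theory of \cite{HHK} is not covered.

\appendix
\section{Proof of lemma \ref{lemsame}}\label{app}

We recall the definition in \cite{HH}, with $x_N=0$ and finite $\La_0$. Write $G=\Pi+F$ as in the proof of prop.~\ref{propprod}, with $X_i=L(\Op_{A_i})$. Let $F_D$ solve the same inhomogeneous equation as $F$, with $\Pp_DF_D^0=0$ and $(1-\Pp_D)F_D^\infty=0$. Put $G_D=\Pi+F_D$. Let $\Tt^j$ extract the Taylor term of degree $j$ in $(x_1,\dots,x_{N-1})$ at the origin, and set
\[
\tilde R_D=\Big(1-\sum_{j\le D-D'}\Tt^j\Big)G_D .
\]
The coefficients of \cite{HH} are $\Dd^C\tilde R^0_{[C]-1}$, with $\Dd^C$ normalized to be dual to $\Op_C$. There the $x$-derivatives are written on the inserted fields, which makes no difference. Indeed, $\partial_x\tau_xL(\Op_A)$ and $L(\partial\Op_A)$ agree at $x=0$, being solutions with the same boundary conditions, and hence at all $x$ after translation. The corresponding statement for $F_D$ follows by differentiating its equation and boundary conditions. It therefore suffices to show that $\tilde R_D=R_D$.

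Let $V_D$ be the span of the $L(\Op_C)$ with $[C]\le D$. By triangularity, $X\mapsto\Pp_DX^0$ maps $V_D$ bijectively onto the range of $\Pp_D$. By the uniqueness following from \eqref{LP}, $V_D$ consists of all solutions with $(1-\Pp_D)X^\infty=0$. Thus $R_D$ is the only element of $G+V_D$ with $\Pp_DR_D^0=0$. We check both properties for $\tilde R_D$.

First, $G-G_D=F-F_D$ is a solution whose bare value has dimension at most $D$. So it lies in $V_D$, and so do its Taylor terms in $x$. Also $\Tt^jG$ is a solution whose bare value has dimension at most $D'+j$. So it lies in $V_D$ for $j\le D-D'$. Hence $\tilde R_D\in G+V_D$.

Second, $\Pp_DG_D^0=\Pp_D\Pi^0$. By \eqref{BC1}, $\Tt^j\Pi^0$ contains only terms of dimension at least $D'+j$. So $\Pp_D\Pi^0$ is a polynomial in $x$ of degree at most $D-D'$, and it vanishes if $D<D'$. Hence $\Pp_D\tilde R_D^0=0$. \qed

\end{document}
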